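\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bq}{{\bar q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\diag}{\mathrm{diag}}

\title[Genera of quotients of the Hermitian curve]{The genera of quotients of the Hermitian curve for odd $q$, via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

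\begin{document}

\begin{abstract}
Let $\cH_q$ be the Hermitian curve over $\F_{q^2}$. For $q\equiv1\pmod4$, Montanucci and Zini completed the list of genera of its quotients by analyzing the groups that fix a point off the curve. We replace their analysis by a short argument. The quotient by such a group is a Kummer cover of a line, and both its existence and its genus are read off from linear congruences in at most three unknowns. The argument applies to every odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

A non-singular, projective, absolutely irreducible curve of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2gq$ rational points, and it is \emph{maximal} when equality holds; see \cite[Chapter 10]{HKT}. The basic example is the Hermitian curve $\cH_q$, of genus $q(q-1)/2$ and with automorphism group $\PGU(3,q)$. Maximality passes to subcovers \cite[Proposition 6]{L}, so each $G\le\PGU(3,q)$ gives a maximal curve $\cH_q/G$. Not every maximal curve arises in this way \cite{GK}, but these quotients supply a large share of the known genera.

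Their systematic study began with Garcia, Stichtenoth and Xing \cite{GSX}. It divides according to the action of $G$ on the plane:
\begin{itemize}
\item groups with a fixed point in $\cH_q(\F_{q^2})$ were treated in \cite{GSX,BMXY};
\item groups with an invariant self-polar triangle, in \cite{DVMZ};
\item subgroups of the normalizer of a Singer group, in \cite{CKT};
\item groups with no invariant point or triangle, in \cite{MZ3}.
\end{itemize}
This leaves the subgroups of the stabilizer $\cM_q$ of a point of $\PG(2,q^2)\setminus\cH_q$. After partial results in \cite{CKT,MZ2}, Montanucci and Zini \cite{MZ} settled this case for $q\equiv1\pmod4$, and so obtained the whole spectrum for such $q$. They write $\cM_q\cong(\SL(2,q)\rtimes C_2)\times C_{(q+1)/2}$ and classify the subgroups of the first factor, with one computer check. They then pass to subgroups of the product, and in each family they count the elements according to their contribution to the different.

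Here we prove the following theorem, which includes the case $q\equiv1\pmod4$ of \cite{MZ}. To our knowledge the case $q\equiv3\pmod4$ is new.

\begin{theorem}\label{main}
Let $q$ be odd. The genera of the curves $\cH_q/G$ with $G\le\PGU(3,q)$ are exactly the numbers listed in Theorem \ref{Mq} and in Theorems \ref{point}--\ref{primitive}.
\end{theorem}

For $G\le\cM_q$ we neither determine the structure of $G$ nor count its elements. If $S$ is the image of $G$ in $\PGL(2,q)$, then $\cH_q/G$ is a cyclic cover of the rational curve $\mathbb P^1/S$. Its degree divides $q+1$, so it is tame even when $G$ is wild. We list these covers instead of the groups. This needs only Kummer theory and Dickson's list of subgroups of $\PGL(2,q)$, and one genus formula serves for all $G$.

Studying a cyclic cover of the line through the induced subgroup of $\PGL(2)$ is a classical idea; see Brandt and Stichtenoth \cite{BS} and Kontogeorgis \cite{Ko}. The work closest to ours in method is by Ma and Wang \cite{MW2}, who use the cyclic covers of $\mathbb P^1/S$ to find all quotient genera of another family of maximal curves. In their setting the degree is prime to $|S|$, the cover is unique, and every branch point is totally ramified. All three properties can fail for $\cH_q$, and the congruences of Proposition \ref{key} take their place. The same authors \cite{MW1} compute a plane model of $\cH_q/G$ from generators of any given $G$.

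Section \ref{prel} recalls the classical facts that we use. Section \ref{sec:M} contains the new proof. Section \ref{sec:list} states the earlier results on the other four classes, which \cite{MZ} also relies on, with three small corrections.

\section{Preliminary results}\label{prel}

Let $q=p^n$ with $p$ an odd prime, and let $\K$ be an algebraic closure of $\F_q$. Genera may be computed over $\K$. For a positive integer $k$ we put
$$\delta_k=0\quad\text{if }k\mid(q+1),\qquad\delta_k=1\quad\text{otherwise}.$$

\begin{theorem}[Mitchell \cite{Mi}; see also \cite{MZ3}]\label{mitchell}
Every $G\le\PGU(3,q)$ has at least one of the following properties.
\begin{itemize}
\item[(i)] It fixes a point of $\cH_q(\F_{q^2})$.
\item[(ii)] It fixes a point of $\PG(2,q^2)\setminus\cH_q$. All such points are equivalent under $\PGU(3,q)$.
\item[(iii)] It permutes transitively the vertices of a self-polar triangle of $\PG(2,q^2)\setminus\cH_q$.
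\item[(iv)] It lies in the normalizer $C_{q^2-q+1}\rtimes C_3$ of a Singer group.
\item[(v)] It has no invariant point or triangle in $\PG(2,\K)$.
\end{itemize}
\end{theorem}

Let $L$ be a rational function field over $\K$, and let $p\nmid m$. Every divisor of $L$ of degree $0$ is principal. Hence $f\in L^*$ is an $m$-th power if and only if $m$ divides all its valuations. If $L(f^{1/m})$ has degree $m$ over $L$, then by \cite[Proposition 3.7.3]{Sti} its genus $g$ satisfies
\begin{equation}\label{kummer}
2g-2=-2m+\sum_{Q}\bigl(m-\gcd(m,v_Q(f))\bigr),
\end{equation}
where $Q$ runs over the places of $L$.

Now let $S\le\PGL(2,q)$, and let $O$ be an orbit of $S$ on $\mathbb P^1=\PG(1,\K)$. We write $e_O=|S|/|O|$, and call $O$ \emph{short} if $e_O>1$. We put $\eps_O=1$ if $O\subseteq\PG(1,q)$, and $\eps_O=0$ otherwise. Let $O_1,\dots,O_r$ be distinct orbits including all the short ones, with corresponding numbers $e_i$ and $\eps_i$. Counting the points of $\PG(1,q)$ gives
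\begin{equation}\label{count}
\sum_{i}\eps_i|O_i|\equiv q+1\pmod{|S|},\qquad
N=\frac{q+1}{|S|}+\sum_i\eps_i\Bigl(1-\frac1{e_i}\Bigr),
\end{equation}
where $N$ is the number of orbits of $S$ on $\PG(1,q)$.

\begin{theorem}[Dickson \cite{D}; for the $e_i$ see \cite{VM}]\label{dickson}
The subgroups of $\PGL(2,q)$ and their numbers $e_i$ are those in Table \ref{tab:S}. Up to conjugacy, a group in row 1 consists of affine maps over $\F_q$, with $O_1=\{\infty\}$ and $0\in O_2$. A group in row 2 fixes two points outside $\PG(1,q)$. In rows 8 and 9, up to conjugacy, $O_1=\PG(1,\bq)$ and $O_2=\PG(1,\bq^2)\setminus\PG(1,\bq)$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|l}
 & $S$ & conditions & $(e_i)$ & $(\eps_i)$\\ \hline
1 & $C_p^k\rtimes C_d$ & $0\le k\le n$, $d\mid\gcd(p^k-1,q-1)$ & $(dp^k,d)$ & $(1,1)$\\
2 & $C_d$ & $1<d\mid(q+1)$ & $(d,d)$ & $(0,0)$\\
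3 & dihedral, order $2d$ & $1<d\mid(q\pm1)$ & $(2,2,d)$ & $(\eps_1,\eps_2,\eps_3)$\\
4 & $\mathbf A_4$ & $p>3$ & $(2,3,3)$ & $(\delta_4,\delta_3,\delta_3)$\\
5 & $\mathbf S_4$ & $p>3$ & $(2,3,4)$ & $(\eps_1,\delta_3,\delta_4)$\\
6 & $\mathbf A_5$ & $p>5$, $5\mid(q^2-1)$ & $(2,3,5)$ & $(\delta_4,\delta_3,\delta_5)$\\
7 & $\mathbf A_5$ & $p=3$, $n$ even & $(6,5)$ & $(1,\delta_5)$\\
8 & $\PSL(2,\bq)$ & $q=\bq^h$ & $\bigl(\frac{\bq(\bq-1)}2,\frac{\bq+1}2\bigr)$ & $(1,\delta_{\bq+1})$\\
9 & $\PGL(2,\bq)$ & $q=\bq^h$ & $(\bq(\bq-1),\bq+1)$ & $(1,\delta_{\bq+1})$
\end{tabular}
\medskip
\caption{The subgroups of $\PGL(2,q)$ for odd $q$.}\label{tab:S}
\end{table}

\begin{lemma}\label{rational}
The $\eps_i$ are as in Table \ref{tab:S}. In row 5, $\eps_1=1$ if and only if $q\equiv1,3\pmod8$. In row 3, a triple in $\{0,1\}^3$ occurs if and only if $d(\eps_1+\eps_2)+2\eps_3\equiv q+1\pmod{2d}$.
\end{lemma}

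\begin{proof}
Rows 1, 2, 8 and 9 follow from Theorem \ref{dickson}, because $(\bq+1)\mid(q+1)$ exactly when $h$ is odd. An element of order $k>2$ has its fixed points outside $\PG(1,q)$ exactly when $k\mid(q+1)$. This gives $\eps_i$ in rows 4--7 whenever $e_i>2$, and \eqref{count} then gives $\eps_1$ in rows 4--6.

In row 3 the condition is necessary by \eqref{count}. Suppose that it holds, so that $d$ divides $\nu=q+1-2\eps_3$. Choose a coordinate $s$ on $\mathbb P^1$ in which $\PG(1,q)$ is $\{s^\nu=1\}$ if $\eps_3=0$, and $\{s^\nu=1\}\cup\{0,\infty\}$ if $\eps_3=1$. If $c^\nu=\pm1$, the maps $s\mapsto\zeta s$ and $s\mapsto\zeta c^2/s$ with $\zeta^d=1$ preserve $\PG(1,q)$. They form a dihedral subgroup of $\PGL(2,q)$ with $c\in O_1$ and $O_3=\{0,\infty\}$. The sign of $c^\nu$ gives either value of $\eps_1$, and \eqref{count} determines $\eps_2$.
\end{proof}

\section{The maximal subgroup $\cM_q$ for odd $q$}\label{sec:M}

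Choose $\theta\ne0$ with $\theta^q=-\theta$, and use the model
$$\cH_q:\quad X^qY-XY^q=\theta Z^{q+1}.$$
Let $\cM_q$ be the stabilizer of $(0,0,1)$ in $\PGU(3,q)$. It preserves the polar line $Z=0$, which meets $\cH_q$ in $\PG(1,q)$. This gives a homomorphism $\cM_q\to\PGL(2,q)$. It is onto, since $A\in\GL(2,q)$ lifts to $\diag(A,\lambda)$ with $\lambda^{q+1}=\det A$. Its kernel
$$C=\{\diag(1,1,\lambda):\lambda^{q+1}=1\}$$
is cyclic and central. The fixed field of $C$ in $\K(\cH_q)$ is $\K(t)$, where $t=X/Y$, and $\cM_q/C=\PGL(2,q)$ acts on it in the usual way.

We say that $G\le\cM_q$ has \emph{type} $(S,w)$ if its image in $\PGL(2,q)$ is $S$ and $|G\cap C|=w$.

\begin{proposition}\label{key}
Let $S\le\PGL(2,q)$ and $q+1=mw$. The genera of the curves $\cH_q/G$ with $G$ of type $(S,w)$ are exactly the numbers
\begin{equation}\label{genus}
g=\frac{(m-1)(N-2)}2+\frac m2\sum_{i:\,\eps_i=0}\Bigl(1-\frac{\gcd(b_i,e_i)}{e_i}\Bigr),
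\end{equation}
where $N$ is given by \eqref{count} and $(b_1,\dots,b_r)$ runs over the integer solutions of
\begin{equation}\label{system}
\sum_i b_i|O_i|\equiv w\pmod{|S|},\qquad mb_i\equiv\eps_i\pmod{e_i}\quad(1\le i\le r).
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the subgroup of $C$ of order $w$. Its fixed field is
$$F=\K\bigl(t,(Z/Y)^w\bigr)=\K\bigl(t,(t^q-t)^{1/m}\bigr).$$
Let $\tilde S$ be the preimage of $S$ in $\cM_q$. Its fixed field $L=\K(t)^S$ is rational by L\"uroth's theorem. We claim that the fixed fields of the groups of type $(S,w)$ are exactly the fields
\begin{equation}\label{fields}
E=L(f^{1/m}),\qquad\text{where } f\in L^*\text{ and }f/(t^q-t)\text{ is an $m$-th power in }\K(t).
\end{equation}

Suppose that $G$ has type $(S,w)$. Since $C$ is central, $G$ is normal in $GC=\tilde S$, and $\tilde S/G\cong C/W$ is cyclic of order $m$. So the fixed field of $G$ is $E=L(f^{1/m})$ for some $f\in L^*$. The compositum $E\,\K(t)$ is the fixed field of $G\cap C$, which is $F$. By Kummer theory, $f$ and $t^q-t$ generate the same subgroup of order $m$ of $\K(t)^*/\K(t)^{*m}$. Raising $f$ to a suitable exponent prime to $m$ gives \eqref{fields}.

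Conversely, a field $E$ as in \eqref{fields} satisfies $E\,\K(t)=F$, and hence $[E:L]=m$. It is therefore the fixed field of a subgroup $G$ of index $m$ in $\tilde S$ with $G\cap C=W$. As $|G|=w|S|$, the image of $G$ is all of $S$. This proves the claim.

The places of $L$ are the orbits $O$ of $S$ on $\mathbb P^1$, and $e_O$ is the ramification index of $O$ in $\K(t)$. At each point of $O$, the valuation of $t^q-t$ is congruent to $\eps_O$ modulo $m$; at infinity this holds because $-q\equiv1\pmod m$. Hence the divisors of the functions $f$ in \eqref{fields} are the divisors $\sum a_O\,O$ of degree $0$ such that
\begin{equation}\label{bezout}
e_Oa_O+mb_O=\eps_O\qquad\text{for all }O,
\end{equation}
with suitable integers $b_O$. Multiplying \eqref{bezout} by $|O|$ and summing gives
$$|S|\sum_O a_O+m\sum_O b_O|O|=q+1=mw.$$
Thus, given \eqref{bezout}, the degree is $0$ if and only if $\sum b_O|O|=w$. So these divisors correspond to the finitely supported families of integers $(b_O)$ with
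$$\sum_O b_O|O|=w,\qquad mb_O\equiv\eps_O\pmod{e_O}.$$
Each of the infinitely many orbits other than $O_1,\dots,O_r$ has length $|S|$ and imposes no congruence. Therefore $(b_1,\dots,b_r)$ extends to such a family exactly when it satisfies \eqref{system}.

Finally we apply \eqref{kummer} to $E/L$. For the $N$ orbits with $\eps_O=1$, equation \eqref{bezout} gives $\gcd(m,a_O)=1$. For the others it gives $a_O/m=-b_O/e_O$, so that $\gcd(m,a_O)=m\gcd(b_O,e_O)/e_O$; this equals $m$ unless $O$ is short. Substitution yields \eqref{genus}.
\end{proof}

It remains to solve \eqref{system}.

\begin{theorem}\label{Mq}
Let $q$ be odd. The genera of the curves $\cH_q/G$ with $G\le\cM_q$ are exactly the numbers \eqref{genus}, where $q+1=mw$, the data $|S|$, $e_i$, $\eps_i$ come from a row of Table \ref{tab:S} and Lemma \ref{rational}, and $b=(b_i)$ is as listed below for that row. In rows 4--9, $w$ must be even, and $\omega=w/2$. Entries of $b$ that are not shown do not appear in \eqref{genus}.
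\begin{itemize}
\item[(1)] The only condition is $\gcd(m,d)=1$.
\item[(2)] $b=(j,\,w-j)$, where $0\le j<d$ and $d\mid mj$.
\item[(3)] $b=\bigl(j,\,j',\,\frac{w-(j+j')d}2\bigr)$, where $j,j'\in\{0,1\}$ and
$$(j+j')d\equiv w,\qquad mj\equiv\eps_1,\qquad mj'\equiv\eps_2\pmod2.$$
\item[(4)] $b=(\omega,\,\omega+j,\,\omega-j)$, where $j\in\{0,\pm1\}$ and $3\mid mj$.
\item[(5)] $b=(\omega+j,\,\omega,\,\omega+2j)$, where $j\in\{0,1\}$ and $mj\equiv\frac{q^2-1}8\pmod2$.
\item[(6)] $b=(\omega,\omega,\omega)$.
\item[(7)] $b_2=\omega$.
\item[(8)] $b_2=\omega$.
\item[(9)] $b_2=\omega+j\,\frac{\bq+1}2$, where $j\in\{0,1\}$ and $mj\equiv h\pmod2$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the homomorphism
$$\deg:\ \prod_i\Z/e_i\Z\longrightarrow\Z/|S|\Z,\qquad b\longmapsto\sum_i b_i|O_i|.$$
With $\eps=(\eps_i)$, system \eqref{system} reads $\deg b=w$ and $mb=\eps$. By \eqref{count}, $\deg\eps=mw$.

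\emph{Row 1.} The equation $mb=\eps$ is solvable if and only if $\gcd(m,d)=1$. In that case $m$ is invertible modulo $|S|$, so $\deg b=w$ follows.

\emph{Rows 2 and 3.} The map $\deg$ is injective on the last factor. So if $\deg b=w$, the last coordinate of $mb=\eps$ follows from the others. The equation $\deg b=w$ is $b_1+b_2\equiv w\pmod d$ in row 2, and $d(b_1+b_2)+2b_3\equiv w\pmod{2d}$ in row 3. This gives (2) and (3).

\emph{Rows 4--9.} Here $|S|$ and all the $|O_i|$ are even, so $w$ must be even. We have $\deg\beta=2$ for
$$\beta=(1,1,1)\ \text{ in rows 4--6},\qquad\beta=(-1,1)\ \text{ in row 7},\qquad\beta=(2-\bq,1)\ \text{ in rows 8 and 9}.$$
Hence the image of $\deg$ has index $2$, and its kernel has order $2e_1\cdots e_r/|S|$. This order is $1$ in rows 6--8. In rows 4, 5, 9 it is $3$, $2$, $2$ respectively, with generator
$$\kappa=(0,1,-1),\qquad\kappa=(1,0,2),\qquad\kappa=(e_1/2,e_2/2).$$
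Put $\kappa=0$ in rows 6--8. The solutions of $\deg b=w$ are then $b=\omega\beta+j\kappa$. Likewise $\eps=\frac{q+1}2\beta+j_0\kappa$ for some $j_0$. Since $m\omega=\frac{q+1}2$, the equation $mb=\eps$ becomes
$$(mj-j_0)\kappa=0.$$
This is no condition in rows 6--8. In the other rows we read $j_0$ from the last coordinate of $\eps$.
\begin{itemize}
\item In row 4, $\delta_3\equiv\frac{q+1}2\pmod3$, so $j_0=0$.
\item In row 5, $\delta_4\equiv\frac{q+1}2\pmod4$ exactly when $q\equiv\pm1\pmod8$, so $j_0\equiv\frac{q^2-1}8\pmod2$.
\item In row 9, the residue of $\frac{q+1}2$ modulo $\bq+1$ is $1$ for even $h$ and $\frac{\bq+1}2$ for odd $h$, so $j_0\equiv h\pmod2$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
For $q\equiv1\pmod4$, the formulas of \cite[Section 3]{MZ} are instances of \eqref{genus}; the parameter called $\omega$ there is the odd part of $w$. The cyclic, dihedral and dicyclic families and their extensions fall in rows 1--3. The group $\SL(2,3)$ falls in row 4, the two groups of order $48$ in row 5, $\SL(2,5)$ in rows 6 and 7, and $\SL(2,p^k)$ in row 8. Both $\mathrm{TL}(2,p^k)$ and $\mathrm{SU}^{\pm}(2,p^k)$ fall in row 9. For instance, in row 4 with $3\mid(q+1)$ we have $N=(q+7)/12$, and \eqref{genus} becomes
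$$g=\frac{(q+1)(q-1-2\omega-8\nu)+36\omega}{48\omega},$$
where $\nu\in\{0,1,2\}$ counts the multiples of $3$ among $b_2,b_3$. This accounts for the three formulas that are obtained for this case in \cite{MZ} by separate constructions.
\end{remark}

\section{The full list of genera for odd $q$}\label{sec:list}

Theorem \ref{Mq} covers case (ii) of Theorem \ref{mitchell}. Theorems \ref{point}--\ref{primitive} below cover the other four cases, and Theorem \ref{main} follows. These four results come from the papers cited in their headings. Remark \ref{changes} says where our statements differ from those reproduced in \cite{MZ}.

They rest on the Riemann--Hurwitz formula
\begin{equation}\label{RH}
(q+1)(q-2)=|G|\,\bigl(2g(\cH_q/G)-2\bigr)+\sum_{1\ne\sigma\in G}i(\sigma),
\end{equation}
where the contributions $i(\sigma)$ are as follows \cite[Lemma 2.2 and Theorem 2.7]{MZ1}. A homology contributes $q+1$ and an elation $q+2$. Any other element of order $p$ contributes $2$, and an element whose order is a proper multiple of $p$ contributes $1$. Every remaining element is represented by a unitary matrix with three distinct eigenvalues. It contributes the number of its fixed points on $\cH_q$, which is the number of eigenvalues $\lambda$ with $\lambda^{q+1}\ne1$.

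\subsection{$G$ fixes a point of $\cH_q(\F_{q^2})$}

For a divisor $c$ of $q^2-1$, put $d=\gcd(c,q+1)$. Let $r_1$ and $r_2$ be the multiplicative orders of $p$ modulo $c$ and modulo $c/d$.

\begin{theorem}[{\cite{GSX}, \cite[Theorems 4.3 and 5.8]{BMXY}}]\label{point}
The genera in case {\rm(i)} are $0$ and the numbers
$$\frac{(q-p^{s_2})\bigl(q-(d-1)p^{s_1}\bigr)}{2c\,p^{s_1+s_2}},$$
where $c\mid(q^2-1)$, $r_1\mid s_1$, $r_2\mid s_2$, $0\le s_1\le2n$, $0\le s_2<n$, and:
\begin{itemize}
\item if $c\mid(q-1)$, then $s_1\le n$;
\item if $c\nmid(q-1)$, then $2s_2\ge(2\lceil s_1/l\rceil-1)\,l$ for some positive $l$ with $r_1\mid l$ and $l\mid2n$.
\end{itemize}
\end{theorem}

\subsection{$G$ is transitive on a self-polar triangle}

We include a proof here, because our range of parameters is larger than the one quoted in \cite{MZ}.

\begin{theorem}[{cf.\ \cite[Propositions 3.5--3.7]{DVMZ}}]\label{triangle}
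Let $a,c$ run over the positive integers such that $ac\mid(q+1)$ and $c\mid(x^2+x+1)$ for some $x\in\Z$. The genera in case {\rm(iii)} are the numbers
$$1+\frac{(q+1)(q+1-3a)}{6a^2c}-\frac\gamma3,$$
where $\gamma=2$ if $3a\nmid(q+1)$ and $\gamma\in\{0,3\}$ otherwise, together with the numbers
$$1+\frac{(q+1)(q+1-3a-3ac)}{12a^2c}-\frac{\delta_{2a}}4-\frac{\delta_{3a}}3,\qquad c\in\{1,3\}.$$
\end{theorem}

\begin{proof}
Use the Fermat model and the coordinate triangle. The diagonal subgroup $D$ of $\PGU(3,q)$ is isomorphic to $\Z[\rho]/(q+1)$, where $\rho^2+\rho+1=0$. A $3$-cycle of the vertices acts on it as multiplication by $\rho$, and a transposition acts as complex conjugation. The homologies in $D$ are the non-zero integer multiples of $1,\rho,\rho^2$.

Thus $I=G\cap D$ is an ideal. It is the annihilator of a divisor $a\pi$ of $q+1$, where $a$ is a positive integer and $\pi\in\Z[\rho]$ is divisible by no integer greater than $1$. If $c$ is the norm of $\pi$, then $\Z[\rho]/(\pi)\cong\Z/c\Z$, and the possible pairs $(a,c)$ are those in the statement. The ideal $I$ is stable under conjugation exactly when $c\in\{1,3\}$. It has order $a^2c$ and contains $3(a-1)$ homologies. Its other non-trivial elements have $i=0$.

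An element $\tau$ inducing a $3$-cycle has order $3$ and characteristic polynomial $T^3-\det\tau$, and it is not an elation. If $3\nmid(q+1)$, then $i(\tau)=2$. Otherwise $i(\tau)$ is $0$ or $3$ according as $\tau$ lies in the index $3$ subgroup $\PSU(3,q)$ or not. That subgroup meets $D$ in the ideal $(1-\rho)$. Since $I$ has a generator of norm $(q+1)^2/(a^2c)$, it lies in $(1-\rho)$ exactly when $3a\mid(q+1)$. So the mean $\gamma$ of $i$ on $\tau I$ is as stated, and the groups $\langle I,\tau\rangle$ give all the stated values. If $G/I\cong\mathbf S_3$, then $\gamma=2\delta_{3a}$, because $\mathbf S_3$ has no quotient of order $3$.

An element $\sigma:(X,Y,Z)\mapsto(X,\lambda Z,\mu Y)$ of $G$ has eigenvalues $1,\pm\sqrt{\lambda\mu}$, and $\sigma^2\in I$ gives $(\lambda\mu)^a=1$. Multiplying by the homologies $\diag(1,\zeta,1)$ in $I$ shows that $\lambda\mu$ takes each of the $a$ possible values $ac$ times on $\sigma I$. Hence the sum of $i$ over $\sigma I$ is $ac(q+1)+a^2c\,\delta_{2a}$.

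Now \eqref{RH} gives the first formula if $G/I\cong C_3$, and the second if $G/I\cong\mathbf S_3$. The groups $I\rtimes\mathbf S_3$ realize the second.
\end{proof}

\subsection{$G$ normalizes a Singer group}

\begin{theorem}[{\cite[Proposition 4.2]{CKT}}]\label{singer}
Let $x$ run over the divisors of $q^2-q+1$. The genera in case {\rm(iv)} are
$$\frac{x-1}2,\qquad\frac{x-1}6\ \text{ if }3\nmid x,\qquad\frac{x\pm3}6\ \text{ if }3\mid x.$$
\end{theorem}

Here $G$ meets the Singer group in its subgroup of index $x$. The reference treats tame groups. For $p=3$ the same values follow from \eqref{RH}, since $i=3$ for the non-trivial elements of the Singer group and $i=2$ for the elements of the normalizer outside it.

\subsection{$G$ has no invariant point or triangle}

Let $A$ be the number of homologies and elations in $G$, and write the sum in \eqref{RH} as $(q+1)A+B$.

\begin{theorem}[\cite{Mi,MZ3}]\label{primitive}
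The genera in case {\rm(v)} are the numbers
$$1+\frac{(q+1)(q-2-A)-B}{2|G|},$$
where $G$ is a group in Table \ref{tab:prim} or belongs to one of the following families, with $q=\bq^h$.
\begin{itemize}
\item $G=\PGL(2,\bq)$ preserving a conic, with $\bq\ge5$:
$$A=\bq^2,\qquad B=(\bq+1)^2(\bq-2)+\delta_{\bq+1}\,\bq(\bq-1)^2.$$
\item $G=\PSL(2,\bq)$ preserving a conic, with $\bq\ge5$ and $\bq\equiv\eta\pmod4$, $\eta=\pm1$:
$$A=\frac{\bq(\bq+\eta)}2,\qquad B=2(\bq^2-1)+\frac{\bq(\bq+1)(\bq-4-\eta)}2+\delta_{\bq+1}\frac{\bq(\bq-1)(\bq-2+\eta)}2.$$
\item $G=\PGU(3,\bq)$ or $\PSU(3,\bq)$ with $h$ odd, of order $\bq^3(\bq^3+1)(\bq^2-1)/c$, where $c\mid\gcd(3,\bq+1)$:
\begin{align*}
A&=(\bq^2-\bq+1)\Bigl(\frac{\bq^2(\bq+1)}c-1\Bigr),\\
B&=(\bq+1)(\bq^3+1)\Bigl(\bq^2-1+\frac{\bq^2(\bq^2-\bq-1)}c\Bigr)\\
&\qquad+\delta_{\bq^3+1}\,\bq^3(\bq+1)(\bq^2-1)\Bigl(\frac{\bq^2-\bq+1}c-1\Bigr).
\end{align*}
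\end{itemize}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|r|l|r|l}
$G$ & $|G|$ & condition & $A$ & $B$\\ \hline
Hessian & $36$ & $3\mid(q+1)$ & $9$ & $36\delta_4$\\
Hessian & $72$ & $3\mid(q+1)$ & $9$ & $108\delta_4$\\
Hessian & $216$ & $3\mid(q+1)$ & $33$ & $108\delta_4+144\delta_9$\\
$\mathbf A_5$ & $60$ & $5\mid(q^2-1)$ & $15$ & $40\delta_3+48\delta_5$\\
$\PSL(2,7)$ & $168$ & $q\equiv3,5,6\pmod7$ & $21$ & $112\delta_3+84\delta_4+144\delta_7$\\
$\mathbf A_6$ & $360$ & $q\equiv5,11,14\pmod{15}$ & $45$ & $180\delta_4+288\delta_5$\\
$\mathbf M_{10}$ & $720$ & $p=5$, $n$ odd & $45$ & $1188$\\
$\mathbf A_7$ & $2520$ & $p=5$, $n$ odd & $105$ & $2268+2160\delta_7$
\end{tabular}
\medskip
\caption{The exceptional groups in case (v).}\label{tab:prim}
\end{table}

The values for the conic groups and for Table \ref{tab:prim} can be checked from the number of elements of each order. Involutions are homologies, and an element of order $k>2$ has $i=2\delta_k$, with two exceptions in the table. The elements of order $7$ have $i=3\delta_7$. In the Hessian group of order $216$, there are $24$ homologies of order $3$ and $48$ elements of order $3$ with $i=3\delta_9$.

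\begin{remark}\label{changes}
For $q\equiv1\pmod4$, the statements of this section correct those in Section 4 of the arXiv version of \cite{MZ} in three places.
\begin{itemize}
\item Theorem \ref{triangle} does not require $\gcd(a,c)=1$. For example, a group with $a=c=7$ exists for $q=97$.
\item The Hessian group of order $216$ needs the term $144\delta_9$. Without it one obtains the value $1/3$ for $q=5$.
\item The group $\PSL(2,\bq)$ has $\bq^2-1$ elements of order $p$ and $\bq(\bq+\eta)/2$ involutions. Each of these counts is misprinted there for one value of $\eta$.
\end{itemize}
None of these points concerns the subgroups of $\cM_q$.
\end{remark}

\end{document}
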